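\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\supp}{\operatorname{supp}}

\title[The exact loss of regularity in Gelfand--Shilov spaces]
{The exact loss of regularity for multiresolution and wavelet
expansions in Gelfand--Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilipovi\'c, Raki\'c, Teofanov and Vindas proved that multiresolution and
wavelet expansions with generators in $\cS^{\rho_1}_{\rho_2}$ converge in
Gelfand--Shilov spaces with a loss of $\rho_1+\rho_2-1$ in the regularity
indices. We determine the optimal losses. Multiresolution expansions lose only
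$\rho_1$, and this convergence property characterizes the regularity of the
multiresolution analysis. Wavelet series lose $\rho_1+\min\{\rho_1,\rho_2-1\}$
in smoothness and $\rho_1+\rho_2-1$ in decay. For every $(\rho_1,\rho_2)$ we
construct a wavelet for which all these losses occur. We also decide when the
wavelet systems are Schauder bases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
For $s\ge0$ and $t>1$, the Gelfand--Shilov space $\cS^s_t=\cS^s_t(\R^d)$
consists of the smooth functions $f$ such that, for some $h>0$,
\begin{equation}\label{eq:def}
\sup_{x,\alpha,\beta}
\frac{|x^\alpha\partial^\beta f(x)|}{h^{|\alpha|+|\beta|}\alpha!^t\beta!^s}<\infty .
\end{equation}
It carries the inductive limit topology. The elements of $\cS^0_t$ are
band-limited. We write $(\cS^s_t)_0$ for the closed subspace of functions all
of whose moments vanish.

Let $\{V_m\}_{m\in\Z}$ be a dyadic multiresolution analysis (MRA) of
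$L^2(\R^d)$, and let $q_m$ be the orthogonal projection onto $V_m$. A scaling
function is a function whose integer translates form an orthonormal basis of
$V_0$. Let $\rho_1\ge0$ and $\rho_2>1$. As in \cite{PRTV}, the MRA is
\emph{$(\rho_1,\rho_2)$-regular} if it has a scaling function
$\phi\in\cS^{\rho_1}_{\rho_2}$. A \emph{$(\rho_1,\rho_2)$-regular wavelet} is a
function $\psi\in\cS^{\rho_1}_{\rho_2}(\R)$ whose integer translates form an
orthonormal basis of $V_1\ominus V_0$ for such an MRA of $L^2(\R)$. All moments
of $\psi$ vanish \cite{HW}.

Given such a wavelet, put $\psi^0=\phi$, $\psi^1=\psi$ and
\[
\psi_\lambda(x)=2^{md/2}\prod_{i=1}^d\psi^{\epsilon_i}(2^mx_i-n_i),
\qquad \lambda=(\epsilon,m,n)\in\{0,1\}^d\times\Z\times\Z^d .
\]
We call $m$ the level of $\lambda$ and write
$c_\lambda(f)=\int f\,\overline{\psi_\lambda}$. The index sets
\[
\Lambda=\{\lambda:\epsilon\ne0\},\qquad
\Gamma=\{\lambda\in\Lambda:m\ge0\}\cup\{(0,0,n):n\in\Z^d\}
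\]
give the homogeneous and the inhomogeneous orthonormal wavelet basis of
$L^2(\R^d)$. The underlying MRA has the scaling function
$\Phi=\phi\otimes\dots\otimes\phi$. Throughout,
\[
\sigma=\rho_1+\rho_2-1,\qquad \mu=\min\{\rho_1,\rho_2-1\}.
\]

\subsection{Previous results}
Dziuba\'nski and Hern\'andez \cite{DH} constructed band-limited wavelets with
subexponential decay. These are $(0,\rho_2)$-regular \cite{PRTV}. Fukuda,
Kinoshita and Uehara \cite{FKU} constructed non-band-limited wavelets with
Gevrey regularity in time and frequency. The best convergence theorems known to
us are due to Pilipovi\'c, Raki\'c, Teofanov and Vindas
\cite[Sections 4 and 5]{PRTV}; the second builds on \cite{PRTV16}. For a
$(\rho_1,\rho_2)$-regular MRA or wavelet they state the following, together
with the dual assertions.

\begin{itemize}
\item[(A)] If $s\ge0$, $t\ge\rho_2$ and $f\in\cS^s_t$, then $q_mf\to f$ in
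$\cS^{s+\sigma}_t$.
\item[(B)] If $s>0$, $t>1$ and $f\in(\cS^s_t)_0$, then
$\sum_{\lambda\in\Lambda}c_\lambda(f)\psi_\lambda$ converges to $f$ in
$(\cS^{s+\sigma}_{t+\sigma})_0$.
\end{itemize}
Since $\sigma>0$, both statements always lose smoothness. Later work constructs
wavelets in classes larger than the Gevrey classes \cite{TTT,TTZ}, and obtains
sequence space representations of Gelfand--Shilov type spaces from Gabor frames
and Wilson bases \cite{DN}. We know of no earlier improvement of (A) or (B), and
of no lower bound for their losses.

\subsection{New results}
The first theorem replaces $\sigma$ in (A) by $\rho_1$, which is strictly
smaller for all parameters. It also gives a converse and a rate. The norms
$\|\cdot\|_{s,t,h}$, defined in \eqref{eq:norm}, generate the inductive
topology of $\cS^s_t$.

\begin{theorem}\label{thm:mra}
Consider an MRA of $L^2(\R^d)$ with a scaling function in the Schwartz class.
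For $s,\ell\ge0$ and $t>1$ the following are equivalent.
\begin{itemize}
\item[(a)] The MRA is $(\ell,t)$-regular.
\item[(b)] For each $f\in\cS^s_t$, the sequence $(q_mf)_{m\ge0}$ lies in
$\cS^{s+\ell}_t$ and converges there to $f$.
\item[(c)] For each $f\in\cS^s_t$, the set $\{q_mf:m\ge0\}$ is a bounded subset
of $\cS^{s+\ell}_t$.
\end{itemize}
Moreover, let the MRA be $(\rho_1,\rho_2)$-regular and let $t\ge\rho_2$. If
$s+\mu>0$, then for every $h>0$ there are $H,C,c>0$ such that
\begin{equation}\label{eq:rate}
\|f-q_mf\|_{s+\rho_1,t,H}\le C\exp\bigl(-c\,2^{m/(s+\mu)}\bigr)\|f\|_{s,t,h},
\qquad m\ge0 .
\end{equation}
If $s=\mu=0$ and $\|f\|_{0,t,h}<\infty$, then $q_mf=f$ for $m\ge m(h)$. In both
cases $q_mu\to u$ strongly in $(\cS^s_t)'$ for every
$u\in(\cS^{s+\rho_1}_t)'$.
\end{theorem}

In particular, for a $(\rho_1,\rho_2)$-regular MRA and $t\ge\rho_2$, there is
no loss at all if and only if $\phi$ is band-limited.

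\begin{theorem}\label{thm:wav}
Let $\psi$ be a $(\rho_1,\rho_2)$-regular wavelet and let $s\ge0$.
\begin{itemize}
\item[(i)] If $t>1$ and $f\in(\cS^s_t)_0$, then
$\sum_{\lambda\in\Lambda}c_\lambda(f)\psi_\lambda$ converges absolutely to $f$
in $(\cS^{s+\rho_1+\mu}_{t+\sigma})_0$.
\item[(ii)] If $t\ge\rho_2$ and $f\in\cS^s_t$, then
$\sum_{\lambda\in\Gamma}c_\lambda(f)\psi_\lambda$ converges absolutely to $f$
in $\cS^{s+\rho_1+\mu}_{t}$.
\end{itemize}
In each case, the expansion of any $u$ in the dual of the larger space
converges strongly to $u$ in the dual of the smaller space.
\end{theorem}

Part (i) improves (B) whenever $\rho_1<\rho_2-1$. For the
Dziuba\'nski--Hern\'andez wavelets it removes the loss of smoothness entirely.
For $\rho_1\ge\rho_2-1$ its indices are those of (B). The next theorem shows
that the indices are optimal in all cases.

\begin{theorem}\label{thm:sharp}
For every $\rho_1\ge0$ and $\rho_2>1$ there is a real-valued
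$(\rho_1,\rho_2)$-regular wavelet with the following properties, for all
$d\ge1$, $s,s'\ge0$ and $t,t'>1$.
\begin{itemize}
\item[(i)] Its MRA is not $(\ell,t)$-regular for any $\ell<\rho_1$.
\item[(ii)] If $s'<s+\rho_1+\mu$, there is $f\in(\cS^s_t)_0$ such that
$\{c_\lambda(f)\psi_\lambda:\lambda\in\Lambda\cap\Gamma\}$ is not a bounded
subset of $\cS^{s'}_{t'}$.
\item[(iii)] If $t'<t+\sigma$, there is $f\in(\cS^s_t)_0$ such that
$\{c_\lambda(f)\psi_\lambda:\lambda\in\Lambda\}$ is not a bounded subset of
$\cS^{s'}_{t'}$.
\end{itemize}
\end{theorem}

Thus the homogeneous series converge unconditionally in $\cS^{s'}_{t'}$, for
all $f\in(\cS^s_t)_0$ and all $(\rho_1,\rho_2)$-regular wavelets, if and only
if $s'\ge s+\rho_1+\mu$ and $t'\ge t+\sigma$.

\begin{theorem}\label{thm:basis}
Let $\psi$ be any $(\rho_1,\rho_2)$-regular wavelet and let $s\ge0$.
\begin{itemize}
\item[(i)] Let $t\ge\rho_2$. If $\psi$ is band-limited, then
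$\{\psi_\lambda\}_{\lambda\in\Gamma}$ is an unconditional Schauder basis of
$\cS^s_t$. Otherwise no enumeration of it is a Schauder basis of $\cS^s_t$.
\item[(ii)] Let $t>1$. No enumeration of $\{\psi_\lambda\}_{\lambda\in\Lambda}$
is a Schauder basis of $(\cS^s_t)_0$.
\end{itemize}
\end{theorem}

The proof of (A) in \cite{PRTV} takes $p$-fold primitives of a kernel with
vanishing moments, which costs a factor $p!^{\rho_2-1}$. We use the refinement
equation instead, at a cost of only $C^p$ (Lemma \ref{lem:key}). This is a
quantitative form of the classical principle that smoothness of a refinable
function forces the Strang--Fix conditions; see \cite{Ron} and
\cite[Section 5.5]{Dau}. The wavelet in Theorem \ref{thm:sharp} is obtained by
adding flat Gevrey bumps in the stop band of a Meyer filter. The idea of using
flat zeros of the filter to control $\hat\phi$ comes from \cite{FKU}, where
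they lie on a $2$-cycle of the doubling map. Our bumps are arranged along
finite chains of orbit segments that pass close to its fixed point.

\section{Preliminaries}

We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and the norm
$|x|=\max_i|x_i|$ on $\R^d$. The norm and inner product of $L^2$ are
$\|\cdot\|$ and $(\cdot,\cdot)$. The letter $p$ denotes a nonnegative integer.
Positive constants $C,c,H$ may change from line to line; they never depend on
$p$, $m$ or $\lambda$. We freely use
\[
p!\le p^p,\qquad p^j\le e^pj!,\qquad (p+j)!\le2^{p+j}p!\,j! .
\]
Put $D_p(f)=\||\xi|^p\hat f\|$ and $X_p(f)=\||x|^pf\|$, and define
\begin{equation}\label{eq:norm}
\|f\|_{s,t,h}=\sup_{p\ge0}\max\Bigl\{\frac{D_p(f)}{h^pp!^s},
\frac{X_p(f)}{h^pp!^t}\Bigr\}.
\end{equation}
Let $B^s_{t,h}$ be the Banach space of all $f\in L^2$ for which this is finite.
The unitary dilation $Uf=2^{d/2}f(2\,\cdot)$ satisfies
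$D_p(U^mf)=2^{mp}D_p(f)$ and $X_p(U^mf)=2^{-mp}X_p(f)$.

Part (i) of the next lemma is a version of the characterization of Chung, Chung
and Kim \cite{CCK}. We include the argument in order to cover $s=0$.

\begin{lemma}\label{lem:norms}
Let $s,s'\ge0$ and $t,t'>1$.
\begin{itemize}
\item[(i)] $\cS^s_t$ is the inductive limit of the spaces $B^s_{t,h}$. If
$\|f\|_{s,t,h}\le1$, then, with constants independent of $f$,
\[
|f(x)|\le Ce^{-c|x|^{1/t}},\qquad
\|x^\alpha\partial^\beta f\|_{L^1}\le C^{|\alpha|+|\beta|+1}\alpha!^t\beta!^s .
\]
\item[(ii)] With $h'=2^{s+t}h$ we have
$\|f\|_{s,t,h'}^2\le\|f\|\,\|f\|_{s,t,h}$.
\item[(iii)] Every bounded subset of $\cS^s_t$ is a bounded subset of some
$B^s_{t,h}$.
\item[(iv)] Let $E$ be $\cS^s_t$ or $(\cS^s_t)_0$. Let $T_i$ be bounded
operators on $L^2$ such that $\{T_if\}_i$ is a bounded subset of
$\cS^{s'}_{t'}$ for each $f\in E$. Then for every $h$ there are $H,C$ with
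$\sup_i\|T_if\|_{s',t',H}\le C\|f\|_{s,t,h}$ for all $f\in E\cap B^s_{t,h}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A bound \eqref{eq:def} clearly gives a bound for \eqref{eq:norm} with
another $h$. Conversely, let $\|f\|_{s,t,h}\le1$. All $D_p(f)$ and $X_p(f)$ are
finite, so $f$ is a Schwartz function. Integration by parts gives
\[
\|x^\alpha\partial^\beta f\|^2\le\sum_{\gamma\le\beta,\ \gamma\le2\alpha}
\binom\beta\gamma\binom{2\alpha}\gamma\gamma!\,
\|x^{2\alpha-\gamma}f\|\,\|\partial^{2\beta-\gamma}f\| .
\]
Since $t\ge1$, we have $\gamma!\,|2\alpha-\gamma|!^t\le|2\alpha|!^t$. Hence
$\|x^\alpha\partial^\beta f\|\le C^{|\alpha|+|\beta|+1}\alpha!^t\beta!^s$. The
Sobolev and Cauchy--Schwarz inequalities give the same bound in $L^\infty$ and
$L^1$. Optimizing in $\alpha$ gives the pointwise decay.

(ii) Use $D_p(f)^2\le\|f\|D_{2p}(f)$, the same inequality for $X_p$, and
$(2p)!\le4^pp!^2$.

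(iii) The unit ball of $B^s_{t,h}$ is relatively compact in $L^2$, and hence in
$B^s_{t,h'}$ by (ii). So the inductive limit is a (DFS)-space, and (iii) is a
standard property of such spaces.

(iv) The sets $\{f\in E\cap B^s_{t,h}:\sup_i\|T_if\|_{s',t',n}\le n\}$,
$n=1,2,\dots$, are absolutely convex, and closed by Fatou's lemma. By (iii)
they cover the Banach space $E\cap B^s_{t,h}$. Apply Baire's theorem.
\end{proof}

For $t>1$ let $G^t$ be the class of smooth $F$ with
$\|\partial^\alpha F\|_\infty\le C^{|\alpha|+1}\alpha!^t$. We use these standard
facts (see \cite[Chapter 1]{Rod}). The class $G^t$ is an algebra. If $F\in G^t$
and $g$ is analytic near the closure of the range of $F$, then
$g\circ F\in G^t$. A periodic function is in $G^t$ exactly when its Fourier
coefficients are $O(e^{-c|n|^{1/t}})$ for some $c>0$. The compactly supported
functions in $G^t$ are dense in the Schwartz space, and so therefore is
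$\cS^0_t$. For $\nu>0$, the function
\[
E_\nu(x)=\exp(-x^{-1/\nu})\quad(x>0),\qquad E_\nu(x)=0\quad(x\le0)
\]
belongs to $G^{1+\nu}$. Finally, if $F\in G^t$ vanishes to infinite order at
$\xi_0$, then Taylor's formula gives
\begin{equation}\label{eq:flat}
|F(\xi)|\le C^{p+1}p!^{t-1}|\xi-\xi_0|^p ,
\end{equation}
where $C$ depends only on $d$ and the $G^t$ constant of $F$.

\section{Multiresolution expansions}

Let $\phi$ be a Schwartz scaling function on $\R^d$. Put
$Q=[-\frac12,\frac12]^d$ and
$[F,G](\xi)=\sum_{k\in\Z^d}F(\xi+k)\overline{G(\xi+k)}$. Recall (see
\cite{BDR,Mey}) that $q_m=U^mq_0U^{-m}$ and
\[
[\hat\phi,\hat\phi]=1,\qquad|\hat\phi(0)|=1,\qquad
\hat\phi(2\xi)=m_0(\xi)\hat\phi(\xi),\qquad
\widehat{q_0f}=[\hat f,\hat\phi]\hat\phi ,
\]
where $m_0$ is smooth and $\Z^d$-periodic. In particular, if
$\supp\hat f\subset2^mQ$, then
\begin{equation}\label{eq:band}
\|q_mf\|^2=\int|\hat\phi(2^{-m}\xi)|^2|\hat f|^2d\xi,\qquad
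\|f-q_mf\|^2=\int\bigl(1-|\hat\phi(2^{-m}\xi)|^2\bigr)|\hat f|^2d\xi .
\end{equation}
Fix $\delta\in(0,\frac12)$ such that $|\hat\phi(\xi)|\ge\frac12$ for
$|\xi|\le\delta$. Define
\[
F_p(\eta)=\Bigl(\sum_{k\in\Z^d}|\eta+k|^{2p}|\hat\phi(\eta+k)|^2\Bigr)^{1/2},
\qquad A_p=\sup_\eta F_p(\eta)<\infty .
\]

\begin{lemma}\label{lem:key}
For all $p$ and all $\eta\ne0$ we have $F_p(\eta)\le2(2/\delta)^pA_p|\eta|^p$.
\end{lemma}

\begin{proof}
This is trivial if $|\eta|>\delta$. Otherwise choose $j\ge0$ with
$\delta/2<2^j|\eta|\le\delta$. Iterating the refinement equation gives
$\hat\phi(2^j\xi)=M(\xi)\hat\phi(\xi)$, where $M$ is $\Z^d$-periodic. Since
$|\hat\phi|\le1$, we have $|M(\eta)|\ge|\hat\phi(2^j\eta)|\ge\frac12$. In the
sum defining $F_p(2^j\eta)$, keep only the indices in $2^j\Z^d$. This gives
\[
A_p^2\ge\sum_k|2^j(\eta+k)|^{2p}\,|\hat\phi(2^j(\eta+k))|^2
=2^{2jp}|M(\eta)|^2F_p(\eta)^2 .
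\]
Thus $F_p(\eta)\le2A_p2^{-jp}$, and $2^{-j}<2|\eta|/\delta$.
\end{proof}

\begin{proposition}\label{prop:q}
For a $(\rho_1,\rho_2)$-regular MRA there is $C$ such that, for all Schwartz
functions $f$ and all $p$,
\begin{align}
D_p(q_mf)&\le C^{p+1}p!^{\rho_1}D_p(f),&&m\in\Z,\label{eq:D}\\
X_p(q_mf)&\le C^{p+1}\bigl(X_p(f)+p!^{\rho_2}\|f\|\bigr),&&m\ge0,\label{eq:X}\\
\|f-q_mf\|&\le C^{p+1}p!^{\mu}\,2^{-mp}D_p(f),&&m\in\Z.\label{eq:J}
\end{align}
\end{proposition}

\begin{proof}
Lemma \ref{lem:norms}(i) gives
$(1+|\xi|)^d|\xi|^p|\hat\phi(\xi)|\le C^{p+1}p!^{\rho_1}$, so
$A_p\le C^{p+1}p!^{\rho_1}$. By scaling it suffices to prove \eqref{eq:D} and
\eqref{eq:J} for $m=0$. By the Cauchy--Schwarz inequality,
\[
D_p(q_0f)^2=\int_Q|[\hat f,\hat\phi]|^2F_p^2\le\int_Q[\hat f,\hat f]F_p^2
=\int_{\R^d}|\hat f|^2F_p^2 .
\]
Now Lemma \ref{lem:key} gives \eqref{eq:D}.

Let $R=1-|\hat\phi|^2$. For $\eta\in Q$ we have
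$R(\eta)=\sum_{k\ne0}|\hat\phi(\eta+k)|^2\le4^pF_p(\eta)^2$. Hence
$R(\eta)^{1/2}\le C^{p+1}p!^{\rho_1}|\eta|^p$. In particular $R$ vanishes to
infinite order at $0$. Since $R\in G^{\rho_2}$, inequality \eqref{eq:flat} with
$2p$ in place of $p$ also gives
$R(\eta)^{1/2}\le C^{p+1}p!^{\rho_2-1}|\eta|^p$. Therefore
$R(\eta)^{1/2}\le C^{p+1}p!^{\mu}|\eta|^p$ on $Q$. Write $f=f_1+f_2$ with
$\hat f_1=1_Q\hat f$. Apply \eqref{eq:band} to $f_1$, and use
$\|f_2-q_0f_2\|\le\|f_2\|\le2^pD_p(f)$. This proves \eqref{eq:J}.

Since $r\mapsto r^{1/\rho_2}$ is subadditive, the kernel
$\sum_k\phi(x-k)\overline{\phi(y-k)}$ of $q_0$ is bounded in modulus by
$Ce^{-c|x-y|^{1/\rho_2}}$. Using $|x|^p\le2^p(|y|^p+|x-y|^p)$ and Young's
inequality, we obtain
$X_p(q_mf)\le C^{p+1}(X_p(f)+2^{-mp}p!^{\rho_2}\|f\|)$. This gives
\eqref{eq:X}.
\end{proof}

The converse rests on the following rescaling argument.

\begin{lemma}\label{lem:rescale}
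Let $s,\ell\ge0$ and $t>1$. Let $T$ be a bounded operator on $L^2$ and put
$T_m=U^mTU^{-m}$. Suppose that $\{T_mf:m\ge0\}$ is a bounded subset of
$\cS^{s+\ell}_t$ for each $f\in\cS^s_t$. Then $T(\cS^0_t)\subset\cS^\ell_t$.
\end{lemma}

\begin{proof}
Let $\|g\|_{0,t,h}\le1$. Given $p\ge1$, choose $m\ge0$ with
$2^m\le p^s<2^{m+1}$. For every $j$,
\[
D_j(U^mg)\le p^{sj}h^j\le e^{sp}h^jj!^s,\qquad X_j(U^mg)\le X_j(g).
\]
So $\|U^mg\|_{s,t,h}\le e^{sp}$. By Lemma \ref{lem:norms}(iv),
\[
2^{mp}D_p(Tg)=D_p(T_mU^mg)\le Ce^{sp}H^pp!^{s+\ell}.
\]
Since $2^{mp}\ge2^{-p}p!^s$, we get $D_p(Tg)\le C^{p+1}p!^\ell$. Also
$X_p(Tg)\le C^{p+1}p!^t$, because $Tg=T_0g\in\cS^{s+\ell}_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mra}]
Let the MRA be $(\rho_1,\rho_2)$-regular, $t\ge\rho_2$ and
$\|f\|_{s,t,h}\le1$. Proposition \ref{prop:q} gives, for $m\ge0$ and all $p$,
\[
\|f-q_mf\|_{s+\rho_1,t,H}\le C,\qquad
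\|f-q_mf\|\le C^{p+1}p!^{s+\mu}2^{-mp}.
\]
If $s+\mu>0$, take $p=\lfloor(2^m/(eC))^{1/(s+\mu)}\rfloor$. The second bound
is then at most $Ce^{-p}$, and Lemma \ref{lem:norms}(ii) yields
\eqref{eq:rate}. If $s+\mu=0$ and $2^m>C$, let $p\to\infty$ to get $q_mf=f$.
In both cases the convergence is uniform on bounded subsets of $\cS^s_t$. The
dual statement follows, since $q_m$ acts on ultradistributions by
$\langle q_mu,f\rangle=\langle u,\overline{q_m\bar f}\rangle$.

Taking $(\rho_1,\rho_2)=(\ell,t)$ proves (a)$\Rightarrow$(b), and
(b)$\Rightarrow$(c) is clear.

Assume (c), and let $\phi$ be a Schwartz scaling function. Choose
$g\in\cS^0_t$ so close to $\phi$ in the Schwartz space that
$|[\hat g,\hat\phi]|\ge\frac12$ everywhere. By Lemma \ref{lem:rescale},
$u=q_0g$ belongs to $\cS^\ell_t$. The periodic function
$W=[\hat u,\hat u]=|[\hat g,\hat\phi]|^2\ge\frac14$ has the Fourier
coefficients $(u,u(\cdot-n))=O(e^{-c|n|^{1/t}})$. So $W$ and $W^{-1/2}$ belong
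to $G^t$, and $W^{-1/2}=\sum_na_ne^{-2\pi in\cdot\xi}$ with
$a_n=O(e^{-c|n|^{1/t}})$. Put $\phi_1=\sum_na_nu(\cdot-n)$. Then
\[
D_p(\phi_1)\le2D_p(u),\qquad
X_p(\phi_1)\le2^p\sum_n|a_n|\bigl(X_p(u)+|n|^p\|u\|\bigr)\le C^{p+1}p!^t,
\]
so $\phi_1\in\cS^\ell_t$. Finally,
$\hat\phi_1=W^{-1/2}[\hat g,\hat\phi]\hat\phi$ is the product of $\hat\phi$ and
a unimodular periodic function. Hence $\phi_1$ is a scaling function of the
same MRA, which proves (a).
\end{proof}

\section{Wavelet series: proof of Theorem \ref{thm:wav}}

We treat both parts together. Put $\tau=t+\sigma$ in case (i) and $\tau=t$ in
case (ii). Let $\|f\|_{s,t,h}\le1$. Let $\lambda=(\epsilon,m,n)$ range over
$\Lambda$ or $\Gamma$ respectively, and write $c_\lambda=c_\lambda(f)$ and
$x_\lambda=2^{-m}n$. Then $|c_\lambda|\le1$ and
\begin{equation}\label{eq:atom}
D_p(\psi_\lambda)\le C^{p+1}2^{mp}p!^{\rho_1},\qquad
\||x-x_\lambda|^p\psi_\lambda\|\le C^{p+1}2^{-mp}p!^{\rho_2}.
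\end{equation}
We claim that
\begin{equation}\label{eq:coef}
\begin{gathered}
2^{mp}|c_\lambda|\le C^{p+1}p!^{s+\mu},\qquad
2^{-mp}|c_\lambda|\le C^{p+1}p!^{\tau-\rho_2},\\
|x_\lambda|^p|c_\lambda|\le C^{p+1}p!^{\tau}.
\end{gathered}
\end{equation}

The first bound is trivial if $\epsilon=0$, since then $m=0$. Otherwise
$\psi_\lambda\perp V_m$, so $|c_\lambda|\le\|f-q_mf\|$ and \eqref{eq:J}
applies.

The second bound is trivial in case (ii), where $m\ge0$ and $\tau\ge\rho_2$. In
case (i), $\hat f\in G^t$ vanishes to infinite order at $0$. Using
\eqref{eq:flat} for $|\xi|\le1$, we get
$\||\xi|^{-p}\hat f\|\le C^{p+1}p!^{t-1}$. Hence
\[
|c_\lambda|\le\||\xi|^{-p}\hat f\|\,D_p(\psi_\lambda)
\le C^{p+1}2^{mp}p!^{t-1+\rho_1},
\]
and $t-1+\rho_1=\tau-\rho_2$.

For the third bound, insert $|x_\lambda|^p\le2^p(|x|^p+|x-x_\lambda|^p)$ in the
integral defining $c_\lambda$. This gives
$|x_\lambda|^p|c_\lambda|\le C^{p+1}(p!^t+2^{-mp}p!^{\rho_2})$. Multiply by
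$|c_\lambda|$ and use the second bound to get
$|x_\lambda|^p|c_\lambda|^2\le C^{p+1}p!^\tau$. Replace $p$ by $2p$ and take
square roots. This proves \eqref{eq:coef}.

From \eqref{eq:atom} and \eqref{eq:coef} we obtain
\[
D_p(c_\lambda\psi_\lambda)\le C^{p+1}p!^{s+\rho_1+\mu},\qquad
X_p(c_\lambda\psi_\lambda)\le C^{p+1}p!^\tau .
\]
Since $\|c_\lambda\psi_\lambda\|=|c_\lambda|$, Lemma \ref{lem:norms}(ii) gives
$\|c_\lambda\psi_\lambda\|_{s+\rho_1+\mu,\tau,H}\le C|c_\lambda|^{1/2}$ for some
$H$. Next, $2^{|m|}(1+|n|)\le(2^{|m|}+|x_\lambda|)^3$. So \eqref{eq:coef} with
$p=6(d+1)$ shows that
\begin{equation}\label{eq:sum}
|c_\lambda|\le|c_\lambda|^{1/2}\le C\,2^{-|m|}(1+|n|)^{-d-1}.
\end{equation}
The series therefore converges absolutely in $B^{s+\rho_1+\mu}_{\tau,H}$, with
a majorant independent of $f$. Its sum is $f$, because this is so in $L^2$.

Apply this to $\bar f$ and take complex conjugates. We find that
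$f=\sum_\lambda\langle\psi_\lambda,f\rangle\overline{\psi_\lambda}$ in the
larger space, uniformly for $f$ in bounded subsets of the smaller one. Pairing
with $u$ shows that
$\sum_\lambda\langle u,\overline{\psi_\lambda}\rangle\psi_\lambda$ converges
strongly to $u$. \qed

\section{An extremal wavelet}

In this section $d=1$. We write $A\asymp B$ if $cA\le B\le CA$.

\begin{proposition}\label{prop:ex}
Let $\rho_1\ge0$ and $\rho_2>1$. There is a real-valued
$(\rho_1,\rho_2)$-regular wavelet $\psi$, with a scaling function
$\phi\in\cS^{\rho_1}_{\rho_2}$ satisfying $\hat\phi\ge0$, such that the
following hold.
\begin{itemize}
\item[(a)] For each $p\ge1$ there is $\xi_p\ge\frac12$ with
$\xi_p\asymp p^{\rho_1}$ and $\hat\phi(\xi_p)=|\hat\psi(2\xi_p)|\ge C^{-p}$.
\item[(b)] For each $p\ge1$ there is $\eta_p\in(0,\frac38]$ with
$\eta_p\asymp p^{-\mu}$ and $1-\hat\phi(\eta_p)^2\ge C^{-p}$.
\item[(c)] $\psi\notin\cS^{\rho_1}_r$ for $1<r<\rho_2$.
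\end{itemize}
\end{proposition}

\begin{proof}
Put $\kappa=\rho_2-1$ and $K=\lceil\rho_1/\kappa\rceil$. If $K\ge1$, let
$\nu_i=\kappa$ for $1\le i<K$ and $\nu_K=\rho_1-(K-1)\kappa$. Then
\[
0<\nu_i\le\kappa,\qquad\nu_1=\mu,\qquad\nu_1+\dots+\nu_K=\rho_1 .
\]

\emph{Step 1: a Meyer filter.}
Let $v(x)=E_\kappa(x)/(E_\kappa(x)+E_\kappa(1-x))$, so that $v(x)+v(1-x)=1$.
Let $a$ be the $1$-periodic function with
$a(\xi)=\sin\bigl(\frac\pi2v(2-6|\xi|)\bigr)$ for $|\xi|\le\frac12$. It is even,
belongs to $G^{\rho_2}$, and satisfies $a(\xi)^2+a(\xi+\frac12)^2=1$. Moreover
$a=1$ on $[-\frac16,\frac16]$, $a>0$ on $(-\frac13,\frac13)$, and $a=0$ on
$[\frac13,\frac23]$.

\emph{Step 2: the bumps.}
Let $I=[\frac13,\frac23)$ and $J=[\frac12,\frac58]$. For integers $l\ge3$ put
$\beta_l(y)=\frac12+2^{-l}y$. The intervals $\beta_l(I)$ are pairwise disjoint
subsets of $(\frac12,\frac58)$, and
\begin{equation}\label{eq:shift}
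2^j\beta_l(y)\equiv2^{j-l}y\pmod 1,\qquad1\le j\le l .
\end{equation}
For a word $w=(l_1,\dots,l_r)$ of integers $\ge3$, put
$\beta_w=\beta_{l_1}\circ\dots\circ\beta_{l_r}$ and $I_w=\beta_w(I)$. Two such
intervals are disjoint unless one word is an initial segment of the other.

Let $k_i=i+2$ for $1\le i\le K+1$. For $1\le i\le K$ and $n\ge K+4$, call the
two words
\[
(k_i,n,k_{i+1})\qquad\text{and}\qquad(n,k_{i+1})
\]
\emph{admissible of type $(i,n)$}. The intervals $I_w$ of the admissible words
are pairwise disjoint. If $w$ has type $(i,n)$ and $I_w=[z,z')$, put
$g_w(x)=E_{\nu_i}(x-z)E_{\nu_i}(z'-x)$. We have $c2^{-n}\le|I_w|\le2^{-n}$, and
$\beta_w(J)$ has distance at least $|I_w|/8$ from the endpoints of $I_w$. Hence
\begin{equation}\label{eq:height}
0\le g_w\le\exp(-2^{n/\nu_i})\ \text{ on }\R,\qquad
g_w\ge\exp(-C2^{n/\nu_i})\ \text{ on }\beta_w(J).
\end{equation}

Let $\theta_0=\sum_wg_w$, summed over the admissible words. (If $K=0$, then
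$\theta_0=0$.) Since $1+\nu_i\le\rho_2$, the $g_w$ satisfy $G^{\rho_2}$ bounds
uniformly in $w$. Also
$\|g_w^{(p)}\|_\infty\le|I_w|\,\|g_w^{(p+1)}\|_\infty\to0$ as $n\to\infty$. As
the $I_w$ are disjoint, every differentiated series converges uniformly, and
$\theta_0\in G^{\rho_2}$. Let $\theta$ be the $1$-periodic function equal to
$\theta_0(\xi)+\theta_0(1-\xi)$ on $[0,1]$. It is even, is supported in
$[\frac38,\frac58]+\Z$, and satisfies $0\le\theta\le1$ and $\theta(\frac12)=0$.
Define
\[
m_0(\xi)=a(\xi)\cos\theta(\xi+\tfrac12)+\sin\theta(\xi).
\]
Modulo $1$, this equals $\sin\theta(\xi)$ on $[\frac38,\frac58]$, equals
$\cos\theta(\xi+\frac12)$ on $[-\frac18,\frac18]$, and equals $a(\xi)$
elsewhere. So $m_0\in G^{\rho_2}$ is even and $1$-periodic, $0\le m_0\le1$, and
\[
m_0(0)=1,\qquad m_0(\xi)^2+m_0(\xi+\tfrac12)^2=1,\qquad
m_0>0\ \text{on }(-\tfrac13,\tfrac13).
\]
Mallat's theorem \cite{Mal} says that a smooth real $1$-periodic function
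which satisfies these two identities and has no zero on $[-\frac14,\frac14]$
defines the scaling function of an MRA, and an associated wavelet, by
\[
\hat\phi(\xi)=\prod_{j\ge1}m_0(2^{-j}\xi),\qquad
\hat\psi(2\xi)=e^{2\pi i\xi}m_0(\xi+\tfrac12)\hat\phi(\xi).
\]
Here $\phi$ and $\psi$ are real-valued. The product converges locally
uniformly, $0\le\hat\phi\le1$, and $\hat\phi>0$ on $(-\frac23,\frac23)$.

\emph{Step 3: decay of $\hat\phi$.}
Put $P_N(x)=\prod_{j=0}^{N-1}m_0(2^jx)$. If $|\xi|\ge\frac23$, write
$|\xi|=2^Nx$ with $x\in I$ and $N\ge1$. Then
$\hat\phi(\xi)=P_N(x)\hat\phi(x)$. Note that $m_0=\sin\theta$ on
$[\frac13,\frac23]$. So if $K=0$, then $\hat\phi(\xi)=0$. For $K\ge1$ we claim
that
\begin{equation}\label{eq:PN}
P_N(x)\le\exp(-c\,2^{N/\rho_1}),\qquad x\in[\tfrac13,\tfrac23],\ N\ge1 .
\end{equation}

Since $P_N(1-x)=P_N(x)$, we may assume $x\ge\frac12$. We may also assume
$P_N(x)\ne0$. Starting with $x_0=x$ and $N_0=0$, we define points
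$x_r\in[\frac12,\frac23]$ with $x_r\equiv2^{N_r}x\pmod1$. As long as $N_r<N$,
the number $m_0(x_r)=\sin\theta(x_r)$ is a factor of $P_N(x)$, hence nonzero.
So $x_r\in I_{w_r}$ for a unique admissible word $w_r$. If $l$ is its first
letter, put $x_{r+1}=\beta_l^{-1}(x_r)\in J$ and $N_{r+1}=N_r+l$. The
congruence is preserved by \eqref{eq:shift}.

If $w_r=(k_i,n,k_{i+1})$, then the next word, if there is one, is
$(n,k_{i+1})$. If $w_r=(n,k_{i+1})$, then the next word, if there is one, begins
with $k_{i+1}$; so $i<K$ and it has the form $(k_{i+1},n',k_{i+2})$. The process
therefore stops after at most $2K$ steps, with $N_r\ge N$. Let $\mathcal I$ be
the set of indices $i$ occurring in the types of the words $w_r$. Each
$i\in\mathcal I$ occurs with a single value $n=n_i$, and
\[
N\le\sum_{i\in\mathcal I}(k_i+n_i)\le C+\rho_1M,\qquad\text{where }
M=\max_{i\in\mathcal I}\,n_i/\nu_i .
\]
By \eqref{eq:height}, one factor of $P_N(x)$ is at most $\exp(-2^M)$. The
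others are at most $1$. This proves \eqref{eq:PN}.

Thus $\hat\phi(\xi)$ and $|\hat\psi(\xi)|$ are at most
$Ce^{-c|\xi|^{1/\rho_1}}$ if $\rho_1>0$, and have compact support if
$\rho_1=0$. In both cases $D_p(\phi),D_p(\psi)\le C^{p+1}p!^{\rho_1}$.

\emph{Step 4: decay of $\phi$.}
Since $|m_0|\le1$, there is $H$ with $\|m_0^{(p)}\|_\infty\le H^pp!^{\rho_2}$
for all $p\ge0$. By the Leibniz rule, the $p$-th derivative of
$\prod_{j=1}^Lm_0(2^{-j}\xi)$ is bounded by
\[
\sum_{p_1+\dots+p_L=p}p!\prod_{j=1}^L2^{-jp_j}H^{p_j}p_j!^{\rho_2-1}
\le H^pp!^{\rho_2}\prod_{j\ge1}(1-2^{-j})^{-1},
\]
uniformly in $L$. So $\hat\phi$ and $\hat\psi$ belong to $G^{\rho_2}$. Let $F$
be either of them. It decreases rapidly and all its derivatives are bounded, so
it is a Schwartz function by Landau's inequality on half-lines. Integration by
parts gives $\|F^{(p)}\|^2\le\|F\|_{L^1}\|F^{(2p)}\|_\infty$. Hence
$X_p(\phi),X_p(\psi)\le C^{p+1}p!^{\rho_2}$, and
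$\phi,\psi\in\cS^{\rho_1}_{\rho_2}$.

\emph{Step 5: proof of \textup{(a)}.}
Given $p\ge1$, put $n_i=K+4+\lfloor\nu_i\log_2p\rfloor$ and
\[
x=\beta_{(k_1,n_1,\dots,k_K,n_K,k_{K+1})}(\tfrac12),\qquad
N=\sum_{i=1}^K(k_i+n_i),\qquad\xi_p=2^Nx .
\]
(For $K=0$ this means $\xi_p=x=\beta_3(\frac12)$.) Then $x\in J$ and
$\xi_p\asymp p^{\rho_1}$. For $y\in J$ and $l\ge3$, \eqref{eq:shift} gives
\[
P_l(\beta_l(y))=\sin\theta(\beta_l(y))\prod_{j=1}^{l-1}m_0(2^{-j}y)
\ge\sin\theta(\beta_l(y))\,\hat\phi(y)\ge c\,\theta(\beta_l(y)).
\]
The product $P_N(x)$ splits into $2K$ such blocks, of lengths
$k_1,n_1,\dots,k_K,n_K$. The blocks of lengths $k_i$ and $n_i$ start at points
of $\beta_{(k_i,n_i,k_{i+1})}(J)$ and $\beta_{(n_i,k_{i+1})}(J)$ respectively.
Since $2^{n_i/\nu_i}\le Cp$, \eqref{eq:height} gives
$\hat\phi(\xi_p)=P_N(x)\hat\phi(x)\ge C^{-p}$.

Furthermore, $\xi_p\equiv\beta_{k_{K+1}}(\frac12)\pmod1$, and no admissible
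word begins with $k_{K+1}$. So $m_0(\xi_p)=0$ and $m_0(\xi_p+\frac12)=1$, which
gives $|\hat\psi(2\xi_p)|=\hat\phi(\xi_p)$.

\emph{Step 6: proof of \textup{(b)}.}
For every $\eta$ we have
$1-\hat\phi(\eta)^2\ge1-m_0(\eta/2)^2=m_0(\frac12+\frac\eta2)^2$. If $K=0$,
take $\eta_p=\frac38$, and note that $m_0(\frac{11}{16})>0$. If $K\ge1$, take
$\eta_p=2^{1-n_1}\beta_{k_2}(\frac12)\asymp p^{-\mu}$, with $n_1$ as in Step 5.
Then $\frac12+\frac12\eta_p\in\beta_{(n_1,k_2)}(J)$, and \eqref{eq:height}
applies.

\emph{Step 7: proof of \textup{(c)}.}
For small $|y|$,
\[
|\hat\psi(\tfrac13+y)|=\sin\bigl(\tfrac\pi2v(3y)\bigr)\,
\hat\phi(\tfrac16+\tfrac y2).
\]
This vanishes for $y\le0$ and is at least $cE_\kappa(3y)$ for $y>0$. If
$\psi\in\cS^{\rho_1}_r$, then $\hat\psi\in G^r$. Inequality \eqref{eq:flat} at
$y=p^{-\kappa}$ then gives $e^{-Cp}\le C^{p+1}p^{(r-\rho_2)p}$ for all large
$p$. This forces $r\ge\rho_2$.
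\end{proof}

\section{Lower bounds}

In this section $p$ is a large integer, $\mathbf e=(1,0,\dots,0)\in\R^d$, and
$q_m$ refers to the MRA with scaling function $\Phi$. We shall use the
following observation. If a nonnegative function with Lipschitz constant at
most $C$ is at least $C^{-p}$ at a point, then its integral over the cube of
radius $\frac1{16}$ about that point is at least $C_1^{-p}$, with $C_1$
independent of $p$. We call this the \emph{Lipschitz bound}.

\subsection{Two tools}
Let $\psi$ be any $(\rho_1,\rho_2)$-regular wavelet.

\begin{lemma}\label{lem:test}
Let $\Lambda'\subset\Lambda$. Suppose that
$\{c_\lambda(f)\psi_\lambda:\lambda\in\Lambda'\}$ is a bounded subset of
$\cS^{s'}_{t'}$ for each $f\in(\cS^s_t)_0$. Let $h$ be fixed, and suppose that
for all large $p$ we have $f_p\in(\cS^s_t)_0$ with $\|f_p\|_{s,t,h}\le C^p$,
and an integer $m=m(p)$.
\begin{itemize}
\item[(i)] If $\Lambda'$ contains all $\lambda\in\Lambda$ of level $\ge m$, and
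$\|f_p-q_mf_p\|\ge C^{-p}$, then
\[
D_p(\psi)\le C^p2^{-mp}p^{s'p}.
\]
\item[(ii)] If $\Lambda'=\Lambda$ and $\|q_mf_p\|\ge C^{-p}$, then
\[
X_p(\psi)\le C^p(1+2^{mp}p^{t'p}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda_p$ be the set of $\lambda\in\Lambda$ of level $\ge m$ in case (i),
and of level $<m$ in case (ii). By Parseval's identity,
$\sum_{\Lambda_p}|c_\lambda(f_p)|^2\ge C^{-p}$. By \eqref{eq:sum},
$\sum_\Lambda|c_\lambda(f_p)|\le C^p$. So some $\lambda\in\Lambda_p$ has
$|c_\lambda(f_p)|\ge C^{-p}$. Lemma \ref{lem:norms}(iv), applied to the
operators $f\mapsto c_\lambda(f)\psi_\lambda$, now gives
$\|\psi_\lambda\|_{s',t',H}\le C^p$ with $H$ fixed. In particular,
\[
D_p(\psi_\lambda)\le C^pp^{s'p},\qquad X_p(\psi_\lambda)\le C^pp^{t'p}.
\]
At least one tensor factor of $\psi_\lambda$ is a dilated translate of $\psi$,
and all factors have norm $1$. In case (i) it follows that
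$D_p(\psi_\lambda)\ge2^{mp}D_p(\psi)$, which proves the claim.

In case (ii) it follows that $X_p(\psi_\lambda)\ge2^{-mp}Y$, where
$Y=\||y+k|^p\psi\|$ for some $k\in\Z$. Fix $L$ with
$\|\psi\|_{L^2[-L,L]}\ge\frac12$. For $|y|\le L$ we have
$|k|^p\le2^p(|y+k|^p+L^p)$, so $|k|^p\le2^{p+1}(Y+L^p)$. Therefore
$X_p(\psi)\le2^p(Y+|k|^p)\le C^p(1+Y)$, which proves the claim.
\end{proof}

Fix $b\in\cS^0_t(\R^d)$ with $\hat b\ge0$, $\hat b(0)>0$, $\int\hat b=1$ and
$\supp\hat b\subset\{|\xi|\le1\}$. The next lemma uses the classical device of
cutoffs built from $p$-fold convolutions; see \cite[Sections 1.3--1.4]{Hor}.

\begin{lemma}\label{lem:low}
Put $\omega=p^{1-t}$. There are $h>0$ and functions $f_p\in(\cS^0_t)_0$,
$p\ge1$, such that $\|f_p\|_{0,t,h}\le C^p$, $\hat f_p\ge0$,
$\supp\hat f_p\subset\{\omega\le|\xi|\le11\omega\}$, and $\hat f_p=1$ on
$\{3\omega\le|\xi|\le9\omega\}$.
\end{lemma}

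\begin{proof}
Let $b_p(x)=b(x/p^t)^p$. Then $\hat b_p$ is a probability density supported in
$\{|\xi|\le\omega\}$. From $|b(x)|\le Ce^{-c|x|^{1/t}}$ we get
$|b_p(x)|\le C^pe^{-c|x|^{1/t}}$. Define
$\hat f_p=1_{\{2\omega\le|\xi|\le10\omega\}}*\hat b_p$. The assertions about
$\hat f_p$ are clear, and they imply that all moments of $f_p$ vanish. Since
$|f_p|\le20^d|b_p|$, we have $X_j(f_p)\le C^{p+j}j!^t$ for all $j$. Also
$D_j(f_p)\le11^j\|f_p\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Take the wavelet of Proposition \ref{prop:ex}. By part (a) of that proposition
and the Lipschitz bound,
\begin{equation}\label{eq:Dlow}
D_p(\phi)\ge C^{-p}p^{\rho_1p},\qquad D_p(\psi)\ge C^{-p}p^{\rho_1p}.
\end{equation}

(i) Every scaling function $\Phi_1$ of the MRA satisfies
$|\hat\Phi_1|=|\hat\Phi|$, so $D_p(\Phi_1)\ge D_p(\phi)$. By \eqref{eq:Dlow},
$\Phi_1\notin\cS^\ell_t$ for $\ell<\rho_1$.

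(ii) Suppose that the terms indexed by $\Lambda\cap\Gamma$ are bounded in
$\cS^{s'}_{t'}$ for every $f\in(\cS^s_t)_0$. Choose $m$ such that
$\omega=2^m\eta_p$ lies in $[4p^s,8p^s)$. Then $m>0$ and
$2^m\asymp p^{s+\mu}$. Define $\hat f_p(\xi)=\hat b(\xi-\omega\mathbf e)$. Its
support lies in $\{3\le|\xi|\le9p^s\}$. It also lies in $2^mQ$, because
$\omega+1\le\frac54\omega\le\frac{15}{32}2^m$. We have $|f_p|=|b|$ and
\[
D_j(f_p)\le(9p^s)^j\|b\|\le e^{sp}9^jj!^s\|b\| .
\]
So $f_p\in(\cS^s_t)_0$, and $\|f_p\|_{s,t,h}\le C^p$ with $h$ fixed. By
\eqref{eq:band},
\[
\|f_p-q_mf_p\|^2=\int\bigl(1-\hat\Phi(2^{-m}\xi)^2\bigr)\,
\hat b(\xi-\omega\mathbf e)^2\,d\xi .
\]
The integrand is Lipschitz uniformly in $p$. At $\omega\mathbf e$ it equals
$(1-\hat\phi(\eta_p)^2)\hat b(0)^2\ge C^{-p}$. Hence
$\|f_p-q_mf_p\|\ge C^{-p}$. Lemma \ref{lem:test}(i) gives
$D_p(\psi)\le C^pp^{(s'-s-\mu)p}$. By \eqref{eq:Dlow}, $s'\ge s+\rho_1+\mu$.

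(iii) Suppose that the terms indexed by $\Lambda$ are bounded in
$\cS^{s'}_{t'}$ for every $f\in(\cS^s_t)_0$. Take $f_p$ and $\omega=p^{1-t}$
from Lemma \ref{lem:low}. Choose $m$ with $4\omega\le2^m\xi_p<8\omega$, so that
$2^{-m}\asymp p^{t-1+\rho_1}$. Since $\xi_p\ge\frac12$, we have $2^m<16\omega$.
Hence $\hat f_p(2^m\xi)=1$ for $|\xi-\xi_p\mathbf e|\le\frac1{16}$. The
functions $\hat f_p$ and $\hat\Phi$ are nonnegative, and
$\hat\Phi(\xi_p\mathbf e)\ge C^{-p}$. So the Lipschitz bound gives
\[
\|q_mf_p\|\ge(f_p,U^m\Phi)=2^{md/2}\int\hat f_p(2^m\xi)\hat\Phi(\xi)\,d\xi
\ge C^{-p}.
\]
By Lemma \ref{lem:test}(ii), $X_p(\psi)\le C^p(1+p^{(t'-t+1-\rho_1)p})$. If
$t'<t+\sigma$, then $t'-t+1-\rho_1<\rho_2$, and so $\psi\in\cS^{\rho_1}_r$ for
some $r\in(1,\rho_2)$. This contradicts Proposition \ref{prop:ex}(c). \qed

\subsection{Proof of Theorem \ref{thm:basis}}
Convergence in $\cS^s_t$ implies convergence in $L^2$. So if one of the two
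systems is a Schauder basis, its coefficient functionals are the $c_\lambda$,
and for each $f$ the terms $c_\lambda(f)\psi_\lambda$ form a bounded subset of
$\cS^s_t$.

(i) If $\psi$ is band-limited, then so is $\phi$, because
$V_0=\bigoplus_{m<0}(V_{m+1}\ominus V_m)$. Thus $\psi$ is
$(0,\rho_2)$-regular, and Theorem \ref{thm:wav}(ii) applies with
$\rho_1=\mu=0$.

Conversely, suppose that the system is a Schauder basis. Let
$\Psi=\psi\otimes\dots\otimes\psi$ and $Tf=(f,\Psi)\Psi$. For $m\ge0$, the
function $U^mTU^{-m}f$ is a term of the expansion of $f$. So Lemma
\ref{lem:rescale} applies with $\ell=0$. Choosing $g\in\cS^0_t$ with
$(g,\Psi)\ne0$, we get $\Psi\in\cS^0_t$. Hence $\psi$ is band-limited.

(ii) Suppose that the system is a Schauder basis. Take $f_p$ and
$\omega=p^{1-t}$ from Lemma \ref{lem:low}. Let $\delta\in(0,\frac12)$ be such
that $|\hat\Phi(\xi)|\ge\frac12$ for $|\xi|\le\delta$, and choose $m$ with
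$11\omega\le\delta2^m<22\omega$. By \eqref{eq:band},
$\|q_mf_p\|\ge\frac12\|f_p\|\ge c\,\omega^{d/2}\ge C^{-p}$. Lemma
\ref{lem:test}(ii) with $t'=t$ gives $X_p(\psi)\le C^pp^p$. So
$e^{c|x|}\psi\in L^2$ for some $c>0$, and $\hat\psi$ is real analytic. But
$\hat\psi$ vanishes to infinite order at $0$. Hence $\psi=0$, a contradiction.
\qed

\end{document}
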